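# Loss of isospectrality in the gravitational ringing of black holes with dark matter halos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The axial and polar perturbations of a Schwarzschild black hole have the same quasinormal modes and greybody factors. Whether a dark matter halo can preserve this isospectrality has so far been examined model by model. We give an answer that does not depend on the equation of state. We consider a static spherical halo of arbitrary density, lying between two radii outside the horizon. We assume only general analytic properties of its linear response, which hold whenever the response is causal and is lossless in some frequency band. We prove that isospectrality requires $4\kappa M=1$, where $\kappa$ is the surface gravity and $M$ the total mass. Dark matter halos have $4\kappa M>1$, so their two greybody factors differ at all but isolated frequencies of that band. We also derive an exact relation between the two transmission amplitudes in which the halo enters only through $4\kappa M$. For dilute halos without radial sound waves, including Einstein clusters, we prove that all overtones outside a set of density zero split at first order in the density, with an exponential lower bound on the splitting.

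## I. Introduction

The ringdown of a black hole (BH) is dominated by its quasinormal modes (QNMs). On a spherical background they form an axial and a polar family. For the Schwarzschild BH the two families are isospectral. The Chandrasekhar transformation maps the Regge–Wheeler (RW) equation to the Zerilli equation, so the two sectors share their transmission amplitude, and hence their QNMs and greybody factors [1]. Supermassive BHs are surrounded by dark matter (DM), and it matters for BH spectroscopy whether this degeneracy survives.

Zhang, Zhu, Fang and Wang [2] derived a polar master equation for three halo profiles, neglecting the perturbation of the DM. Their axial and polar frequencies agreed to about five digits. They concluded that isospectrality is preserved, and left open what happens when the DM is perturbed as well. The difficulty is that the answer appears to depend on the unknown mechanical properties of DM.

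The available results are tied to particular models. Thin fluid shells split the two spectra [3, 4]. For extended halos, the coupled equations have been derived with prescribed sound speeds [5, 6]. Destounis and Pezzella [7] solved them numerically for a Hernquist-type halo and found that the fundamental mode and three overtones split. They stress that this conclusion rests on their fluid closure and acoustic boundary conditions. Slow rotation is treated in [8], bumps added to the vacuum potentials in [9], and the connection between isospectrality and chiral symmetry in [10]. We know of no proof that covers a general class of matter models.

In this paper we give one. The Chandrasekhar transformation degenerates at the algebraically special frequency [11]. A halo separates two Schwarzschild regions, whose special frequencies differ by the factor

$$\eta=4\kappa M. \tag{1.1}$$

The outer frequency is recorded in the branch cut of the transmission amplitude, and the inner one in the poles of the ingoing solution. We show that no admissible response of the matter can reconcile the two. The matter perturbation is included throughout, but its equations never have to be solved.

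Section II describes the backgrounds and shows that $\eta>1$. Section III sets up the perturbation problem. Section IV proves the three results stated in the abstract. Section V discusses their implications, and Sec. VI concludes. We set the speed of light and Newton's constant to one, take the time dependence $e^{-i\omega t}$, and fix a multipole $\ell\ge2$, with $L=\ell(\ell+1)$.

## II. Black holes in dark matter halos

We write the metric as

$$ds^2=-G\,dt^2+\frac{dr^2}{F}+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad F=1-\frac{2m(r)}{r},\quad G=e^{2\delta(r)}F. \tag{2.1}$$

For matter with density $\rho$ and radial and tangential pressures $p_r$ and $p_t$, Einstein's equations give

$$m'=4\pi r^2\rho,\qquad \delta'=4\pi r(\rho+p_r)/F. \tag{2.2}$$

The matter occupies $r_1\le r\le r_2$, outside the horizon. Both edges have a physical origin: bound collisionless particles are absent within two Schwarzschild radii [12], and a halo ends at its virial or tidal radius.

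For $r\le r_1$ we have $m=M_0$ and a constant $e^\delta=z$. For $r\ge r_2$ we have $m=M$ and $\delta=0$. The surface gravity is $\kappa=z/4M_0$, so $\eta=zM/M_0$. Integrating $m'/m-\delta'$ gives

$$\ln\eta=\int_{r_1}^{r_2}4\pi r^2\,\frac{(r-3m)\rho-mp_r}{m(r-2m)}\,dr. \tag{2.3}$$

**Lemma 1.** *Let $\rho\ge0$ and $\rho\not\equiv0$. Then $\eta>1$ if one of the following holds throughout the matter:*

*(a) $p_r<(r/m-3)\rho$;*

*(b) $p_r\ge0$ and $p_r+2p_t<\rho$.*

Case (a) contains the metrics with $F=G$ used in [2], for which $p_r=-\rho$. It also contains Einstein clusters, for which $p_r=0$ and $r>3m$, and all halos in $r>4m$ that obey the dominant energy condition. Case (b) contains every gas of massive particles. It is known [13, Prop. 8.1], and we include a short proof.

*Proof.* Case (a) follows from (2.3). For (b), let $m_K=e^\delta(m+4\pi r^3p_r)$ be the Komar mass. Conservation of the stress tensor gives $m_K'=4\pi r^2e^\delta(\rho+p_r+2p_t)$. Inside the matter,

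$$\Big(\ln\frac{m^2}{m_K}\Big)'=4\pi r^2\Big[\frac{2\rho}{m}-\frac{\rho+p_r+2p_t}{m+4\pi r^3p_r}\Big]>0.$$

Thus $m^2/m_K$ increases from $M_0/z$ to $M$. ∎

## III. Master equations and the response of the halo

### A. The two vacuum regions

Let $(\bar M,\bar z)=(M_0,z)$ in the inner region and $(M,1)$ in the outer one. Put $f=1-2\bar M/r$ and $x=[r+2\bar M\ln(r/2\bar M-1)]/\bar z$. The polar ($+$) and axial ($-$) master functions obey [1]

$$\frac{d^2\psi_\pm}{dx^2}+(\omega^2-V_\pm)\psi_\pm=0,\qquad V_\pm=P^2\pm\frac{dP}{dx}-\Omega^2, \tag{3.1}$$

$$P=\Omega+\frac{6\bar z\bar Mf}{r[(L-2)r+6\bar M]},\qquad \Omega=\frac{\bar zL(L-2)}{12\bar M}. \tag{3.2}$$

In particular $V_-=\bar z^2f(L/r^2-6\bar M/r^3)$. We normalize the master functions so that the energy flux is the same multiple of $\omega\,{\rm Im}(\bar\psi\,d\psi/dx)$ in both regions. The two special frequencies are

$$\Omega_{\rm in}=N\kappa,\qquad \Omega_{\rm out}=N\kappa/\eta,\qquad N=L(L-2)/3. \tag{3.3}$$

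We identify a solution with its data $(\psi,d\psi/dx)^T$ at $r_1$ or $r_2$, and write $[\psi,\chi]=\det(\psi,\chi)$ for the Wronskian. The Chandrasekhar transformation $\psi_+=(d/dx+P)\psi_-$ acts on data as

$$\mathsf C=\begin{pmatrix}P&1\\P^2-\Omega^2-\omega^2&P\end{pmatrix},\qquad \det\mathsf C=\omega^2+\Omega^2. \tag{3.4}$$

Its values at $r_1$ and $r_2$ are denoted by $\mathsf C_{\rm in}$ and $\mathsf C_{\rm out}$.

### B. Transfer matrices of the halo

Once the matter variables have been solved for, with their boundary conditions, the halo acts on the vacuum waves through a $2\times2$ matrix in each sector:

$$\psi_\pm|_{r_2}=\mathsf T_\pm(\omega)\,\psi_\pm|_{r_1}. \tag{3.5}$$

A function is of *bounded type* in a half-plane if it is a quotient of two bounded analytic functions there. We make three assumptions.

* **(A1)** The matrices $\mathsf T_\pm$ are meromorphic on $\mathbb C\setminus S$, where $S=-S$ is a closed proper subset of $\mathbb R$ containing $0$. They obey the reality condition $\mathsf T_\pm(-\bar\omega)=\overline{\mathsf T_\pm(\omega)}$.
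* **(A2)** Their entries are of bounded type in some half-plane ${\rm Im}\,\omega<-\gamma$.
* **(A3)** Neither determinant vanishes identically, and $\det\mathsf T_+/\det\mathsf T_-$ is finite and nonzero at $\omega=i\Omega_{\rm in}$.

These assumptions cover two broad classes of halos.

*Causal halos that are lossless in a band.* By causality we mean that the reflection and transmission amplitudes of the halo alone are meromorphic in the upper half-plane, and are analytic and polynomially bounded for large ${\rm Im}\,\omega$. The entries of $\mathsf T_\pm$ are rational in these amplitudes and in $\omega$, so they are of bounded type there.

By lossless we mean that, on some real interval, $\mathsf T_\pm$ is continuous, real (time-reversal invariance) and preserves the flux. Flux conservation gives $\det\mathsf T_\pm=1$. Schwarz reflection extends $\mathsf T_\pm$ to the lower half-plane as an even function. Hence (A1)–(A3) hold.

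*Hyperbolic closures, with or without damping.* Suppose that the equations in the halo take the form $Y'=B(r,\omega)Y$. Here $B$ is continuous in $r$ and analytic for $\omega\ne0$, and $B=i\omega B_1(r)+O(1)$ at large $|\omega|$. The matrix $B_1$ has real eigenvalues and a $C^1$ basis of eigenvectors. In that basis, Gronwall's inequality bounds the fundamental matrix by $Ce^{C|{\rm Im}\,\omega|}$ for large $|\omega|$.

Suppose also that the constraints and junction conditions are rational in $\omega$ and determine the outer data from the inner data. Cramer's rule then gives (A1), with $S=\{0\}$, and (A2). Assumption (A3) holds if the closure is lossless, or if $\mathsf T_\pm$ are merely finite and invertible at the single frequency $i\Omega_{\rm in}$.

Schrödinger equations with bounded potentials, as in frozen-matter treatments, have this form. So does the polar fluid system of [7, Eqs. (A5), (A6)] on $[r_1,r_2]$, for smooth $\rho$ and sound speed $0<c_s<1$. Its $B_1$ is block triangular, with the distinct eigenvalues $0$, $\pm(FG)^{-1/2}$ and $\pm c_s^{-1}(FG)^{-1/2}$.

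### C. Ingoing and outgoing solutions

Let $u(\omega)$ be the inner RW solution that behaves as $e^{-i\omega x}$ at the horizon. It satisfies $[u(\omega),u(-\omega)]=2i\omega$. By the usual Volterra estimate, $e^{i\omega x}u$ and $\omega^{-1}e^{i\omega x}du/dx$ are bounded for ${\rm Im}\,\omega\ge0$, $|\omega|\ge\kappa$. Hence $u(-\omega)$ is analytic and of bounded type in the lower half-plane of (A2).

The function $u$ can have poles at $\omega=-ij\kappa$, and some of them are absent [11]. We need to know that many are present.

**Lemma 2.** *For every odd $j>0$, the function $u$ has a simple pole at $\omega=-ij\kappa$, with residue $c_ju(ij\kappa)$ and $c_j\ne0$.*

*Proof.* Write $u=e^{-i\omega x}\sum_k\phi_kf^k$ with $\phi_0=1$, and put $\xi=i\omega/\kappa$. The RW equation gives

$$(k+1)(k+1-\xi)\phi_{k+1}=[2k(k+1)+L-3]\phi_k-(k^2-4)\phi_{k-1}.$$

The quantities $\Pi_k=k!\,(1-\xi)\cdots(k-\xi)\,\phi_k$ therefore obey

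$$\Pi_{k+1}=[2k(k+1)+L-3]\Pi_k-k(k-\xi)(k^2-4)\Pi_{k-1},\qquad \Pi_0=1. \tag{3.6}$$

For $\xi=j$ odd, the first coefficient is an odd integer and the second is even. Thus every $\Pi_k$ is odd. In particular $\Pi_j\ne0$, and $\phi_j$ has a simple pole. The residue of $u$ is a solution that starts as $e^{-j\kappa x}f^j\propto e^{j\kappa x}$, so it is a nonzero multiple of $u(ij\kappa)$. ∎

Let $v(\omega)$ be the outer RW solution asymptotic to $e^{i\omega x}$ along the ray $\arg r=\pi/2-\arg\omega$. It is analytic on the Riemann surface of $\ln\omega$. The principal sheet is $-\pi/2<\arg\omega<3\pi/2$, and $[v(\omega e^{i\pi}),v(\omega)]=2i\omega$.

Let $\mathsf R(\omega)$ be the monodromy matrix of the outer RW equation, taken counterclockwise around $|r|=r_2$. It is entire, of exponential type, and has determinant one. We have

$$v(\omega e^{2\pi i})=e^{4\pi M\omega}\,\mathsf R(\omega)v(\omega)=v(\omega)+q(\omega)\,v(\omega e^{i\pi}). \tag{3.7}$$

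The first equality holds because rotating $\omega$ by $2\pi$ rotates the ray by $-2\pi$, while $x$ gains $4\pi iM$ around the circle. The second defines $q$. It holds because $v(\omega)$ and $v(\omega e^{2\pi i})$ have the same Wronskian with $v(\omega e^{i\pi})$.

The eigenvalues of $\mathsf R$ are $e^{\pm2\pi i\nu}$, where $\nu$ is the renormalized angular momentum [14]. Its low-frequency expansion is [15]

$$\nu=\ell-\frac{15L^2+13L+24}{2(2\ell+1)L(4L-3)}(2M\omega)^2+O(\omega^3). \tag{3.8}$$

Hence ${\rm tr}\,\mathsf R=2-c\,\omega^4+O(\omega^5)$ with $c>0$.

**Lemma 3.** *No nonzero meromorphic vector function on $\mathbb C\setminus\{0\}$ is an eigenvector of $\mathsf R$ identically in $\omega$. The same is true of $v$, and $q\not\equiv0$.*

*Proof.* In the first case the eigenvalue would be single valued and bounded by $\|\mathsf R\|$. It would therefore be entire, of exponential type and zero free. Since ${\rm tr}\,\mathsf R(0)=2$, it would equal $e^{\beta\omega}$ for some $\beta$. Then ${\rm tr}\,\mathsf R=2\cosh\beta\omega$, which contradicts the expansion above.

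By (3.7), $v$ is an eigenvector exactly where $q=0$, with eigenvalue $e^{-4\pi M\omega}$. If this held identically, the same contradiction would follow. ∎

The normalized polar solutions are $\mathsf C_{\rm in}u/(\Omega_{\rm in}-i\omega)$ and $\mathsf C_{\rm out}v/(\Omega_{\rm out}+i\omega)$. To compare the sectors, we write the polar problem in RW variables:

$$\widetilde{\mathsf T}=\mathsf C_{\rm out}^{-1}\mathsf T_+\mathsf C_{\rm in},\qquad w_+=\widetilde{\mathsf T}u,\qquad w_-=\mathsf T_-u. \tag{3.9}$$

By (3.4), the inverse transmission amplitudes are

$$a_-=\frac{[w_-,v]}{2i\omega},\qquad a_+=g\,\frac{[w_+,v]}{2i\omega},\qquad g(\omega)=\frac{\Omega_{\rm out}-i\omega}{\Omega_{\rm in}-i\omega}. \tag{3.10}$$

Their zeros are the QNMs, and the greybody factors are $\Gamma_\pm=|a_\pm|^{-2}$. They are meromorphic on the part of the Riemann surface lying over $\mathbb C\setminus S$, which is connected. Neither vanishes identically, because $w_\pm$ is single valued while $v(\omega)$ and $v(\omega e^{2\pi i})$ are generically independent.

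## IV. QNMs and isospectrality

### A. Halos of arbitrary density

We use the Blaschke condition [16] in the following form. An analytic function of bounded type in ${\rm Im}\,\omega<-\gamma$ that vanishes at $-ij\kappa$ for all large odd $j$ is identically zero, because $\sum1/j$ diverges.

**Lemma 4.** *Assume (A1)–(A3). If $[w_+,w_-]\equiv0$, then $\eta=1$.*

*Proof.* The hypothesis says that $u(\omega)$ is an eigenvector of $\mathsf K=\mathsf T_-^{-1}\widetilde{\mathsf T}$. Work in the half-plane of (A2). Let $\mathsf K_0$ be the traceless part of $\mathsf K$, multiplied by a nonzero scalar function that makes its entries bounded and analytic. Then

$$[\mathsf K_0(\omega)u(\omega),u(\omega)]\equiv0.$$

Take the coefficient of the double pole of this identity at $\omega=-ij\kappa$. By Lemma 2, the function $[\mathsf K_0(\omega)u(-\omega),u(-\omega)]$ vanishes there for all large odd $j$. It is analytic and of bounded type, so it vanishes identically.

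Thus $u(-\omega)$ is a second eigenvector, and

$$\mathsf K_0u(\omega)=\lambda u(\omega),\qquad \mathsf K_0u(-\omega)=-\lambda u(-\omega). \tag{4.1}$$

Here $\lambda$ is bounded and analytic, since $\lambda^2=-\det\mathsf K_0$. At $\omega=-ij\kappa$, the residue of the first equation says that $u(ij\kappa)$ has eigenvalue $\lambda$. The second equation says that it has eigenvalue $-\lambda$. Hence $\lambda(-ij\kappa)=0$ for all large odd $j$. It follows that $\lambda\equiv0$ and $\mathsf K_0\equiv0$.

By analytic continuation, $\mathsf K$ is a meromorphic scalar $s(\omega)$ on all of $\mathbb C\setminus S$. Taking determinants,

$$s^2=\frac{\det\mathsf T_+}{\det\mathsf T_-}\;\frac{\omega^2+\Omega_{\rm in}^2}{\omega^2+\Omega_{\rm out}^2}. \tag{4.2}$$

If $\eta\ne1$, then by (A3) the right-hand side has a simple zero at $i\Omega_{\rm in}$. This is impossible for a square. ∎

**Theorem 1.** *Assume (A1)–(A3) and $\eta\ne1$. Then the ratio $\mu=a_+/a_-$ is not single valued: $\mu(\omega e^{2\pi i})\not\equiv\mu(\omega)$. Moreover:*

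*(i) The greybody factors $\Gamma_+$ and $\Gamma_-$ agree at most at isolated points of $\mathbb R\setminus S$. The same holds for the phases of the two transmission amplitudes.*

*(ii) If $S=\{0\}$, every sufficiently distant sheet contains an axial QNM that is not a polar QNM, and a polar QNM that is not an axial one.*

*Proof.* Suppose that $\mu$ is single valued. Then so is $y=gw_+-\mu w_-$, and (3.10) gives

$$[y,v(\omega)]=[y,v(\omega e^{2\pi i})]=0.$$

Since $q\not\equiv0$, this forces $y\equiv0$. Hence $[w_+,w_-]\equiv0$, contrary to Lemma 4.

(i) For positive $\omega\notin S$, the reality condition gives $\overline{\mu(\omega)}=\mu(\omega e^{i\pi})$. Suppose that $\Gamma_+=\Gamma_-$ on a set with an accumulation point outside $S$. Then $\mu(\omega)\mu(\omega e^{i\pi})\equiv1$. Replacing $\omega$ by $\omega e^{i\pi}$ shows that $\mu$ is single valued, a contradiction. Equal phases would give $\mu(\omega)\equiv\mu(\omega e^{i\pi})$, with the same consequence.

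(ii) We use a standard argument for the accumulation of zeros [17]. By (3.8), there is an arc near the origin on which $\nu$ is real and $2\nu$ is not an integer. By Lemmas 3 and 4, we can choose a small disc $U$ around a point $\omega_*$ of this arc with the following properties:

* the functions $w_\pm$ and $g$ are analytic on $U$;
* neither $g$ nor $[w_+,w_-]$ vanishes on $U$;
* the eigenvalues of $\mathsf R$ are distinct on $U$, and neither $w_-$ nor $v$ is an eigenvector there.

Expanding $v$ in eigenvectors of $\mathsf R$ and using (3.7), we obtain

$$[w_-,v(\omega e^{2\pi ik})]=e^{4\pi Mk\omega}\big(A_1e^{2\pi ik\nu}+A_2e^{-2\pi ik\nu}\big),$$

where $A_1$ and $A_2$ are analytic and zero free on $U$. Write $-A_2/A_1=e^h$. The expression vanishes when

$$\nu(\omega)-\frac{h(\omega)}{4\pi ik}=\frac{p}{2k},\qquad p\in\mathbb Z.$$

Choose $p$ so that $p/2k\to\nu(\omega_*)$ as $|k|\to\infty$. Since $\nu$ is not constant, Hurwitz's theorem gives a root in $U$ for all large $|k|$.

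This root is an axial QNM. There $v$ is parallel to $w_-$, and hence not to $w_+$, so it is not a polar QNM. Exchanging $w_+$ and $w_-$ proves the other statement. ∎

The condition $\eta\ne1$ cannot be dropped under these assumptions. If $\eta=1$ and $\mathsf T_-$ is admissible, the formal response $\mathsf T_+=\mathsf C_{\rm out}\mathsf T_-\mathsf C_{\rm in}^{-1}$ satisfies (A1)–(A3) and gives $a_+=a_-$.

### B. An exact relation between the two sectors

The failure of $a_+=a_-$ can be expressed by a formula that is independent of the response. Let

$$\Delta a_\pm(\sigma)=a_\pm(\sigma e^{3\pi i/2})-a_\pm(\sigma e^{-i\pi/2})$$

be the jump across the cut of the principal sheet.

**Proposition.** *Let $\mathsf T_\pm$ be even in $\omega$, as for a lossless halo. Let $j>0$ be odd, with $j\eta\ne N$, and suppose that $\mathsf T_\pm$ is finite and $a_\pm\neq0$ at $\omega=ij\kappa$. Then*

$$\lim_{\sigma\to j\kappa}\frac{\Delta a_+(\sigma)}{\Delta a_-(\sigma)}=\frac{(N-j\eta)(N+j)}{(N+j\eta)(N-j)}\;\frac{a_+(ij\kappa)}{a_-(ij\kappa)}. \tag{4.3}$$

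*Proof.* By (3.7) and (3.10), the factor $q$ cancels:

$$\frac{\Delta a_+}{\Delta a_-}=g(-i\sigma)\,\frac{[\widetilde{\mathsf T}u(-i\sigma),v(i\sigma)]}{[\mathsf T_-u(-i\sigma),v(i\sigma)]}.$$

As $\sigma\to j\kappa$, Lemma 2 allows us to replace $u(-i\sigma)$ by $u(ij\kappa)$ in this quotient. The matrices are even, so the limit is $g(-ij\kappa)/g(ij\kappa)$ times $a_+(ij\kappa)/a_-(ij\kappa)$. Inserting (3.3) gives (4.3). Note that $j\neq N$, because $N$ is even. ∎

The prefactor in (4.3) equals one if and only if $\eta=1$. For $\ell=2$ and $j=1$ it is $9(8-\eta)/[7(8+\eta)]$.

### C. Overtones of a dilute halo

The modes in Theorem 1(ii) lie beyond the branch cut. We now turn to the ordinary QNMs on the principal sheet. Consider a family of halos with fixed $M_0$ and $r_1\ge3M_0$, and with density $\epsilon\rho_1(r)$.

In this subsection $x$, $\kappa$, $\Omega$, $u$, $v$ and $\mathsf C$ refer to $\epsilon=0$, unless stated otherwise. We put $x_i=x(r_i)>0$, and let $\mathsf U_\pm(r,r')$ be the Schwarzschild propagators for the data. We replace (A1)–(A3) by the assumption that the response is local in radius at first order.

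* **(A4)** For some $\omega_0<\Omega$, the matrices $\mathsf T_\pm$ are analytic on each compact subset of $|\omega|>\omega_0$ when $\epsilon$ is small, and uniformly there
$$\mathsf T_\pm=\mathsf U_\pm(r_2,r_1)+\epsilon\int\mathsf U_\pm(r_2,r)\,\mathsf e_\pm(r,\omega)\,\mathsf U_\pm(r,r_1)\,d\tau(r)+O(\epsilon^2). \tag{4.4}$$
Here $\tau$ is a finite measure on $[r_1,r_2]$. The matrices $\mathsf e_\pm$ are analytic for $|\omega|>\omega_0$ and bounded by a power of $|\omega|$, uniformly in $r$.

The expansion in the density takes this form for an Einstein cluster, with no need to assign it a sound speed. A particle on a circular orbit of frequency $\Omega_\varphi$ feels only the perturbation and its first derivatives at its own radius. It is driven at the frequencies $\omega-m'\Omega_\varphi$ with $|m'|\le\ell$. Its free frequencies (zero, epicyclic and vertical) have modulus at most $\Omega_\varphi$. Its displacement is therefore linear in the local data, with coefficients rational in $\omega$ whose poles satisfy

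$$|\omega|\le(\ell+1)\Omega_\varphi\le\frac{\ell+1}{3\sqrt3M_0}<\Omega.$$

The deformation of the background also contributes a local source to the master equations. Variation of constants and integration by parts then give (4.4). For such a cluster, (2.3) shows that $d\eta/d\epsilon>0$ at $\epsilon=0$.

Define $\mathsf E$ and $Q$ by

$$\widetilde{\mathsf T}\mathsf T_-^{-1}=1+\epsilon\,\mathsf E+O(\epsilon^2),\qquad Q=[\mathsf Ev,v]. \tag{4.5}$$

At a common QNM of the two sectors, the outgoing solution is an eigenvector of $\widetilde{\mathsf T}\mathsf T_-^{-1}$. Suppose that $Q(\omega_n)\ne0$ at a Schwarzschild QNM $\omega_n$. Then for small $\epsilon\ne0$ each sector has a QNM near $\omega_n$, by Hurwitz's theorem, and none is shared. If $\omega_n$ is simple, expanding (3.10) gives

$$\omega_n^+-\omega_n^-=i\epsilon B_nQ(\omega_n)+O(\epsilon^2). \tag{4.6}$$

Here $B_n=b_n/[2\omega_na'(\omega_n)]\neq0$, with $u=b_nv$ at $\omega_n$, is the vacuum excitation factor [18].

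We use the known asymptotics of the Schwarzschild overtones, suitably numbered [19]:

$$\omega_n=\frac{\ln3}{8\pi M_0}-i\kappa\Big(n+\frac12\Big)+o(1). \tag{4.7}$$

Call a set of positive integers *sparse* if the sum of their reciprocals converges. A sparse set has density zero.

**Theorem 2.** *Assume (A4) and $d\eta/d\epsilon\ne0$ at $\epsilon=0$. For every $X$ with $0<X<x_1$,*

$$|Q(\omega_n)|>e^{nX/2M_0} \tag{4.8}$$

*for all $n$ outside a sparse set. In particular, all overtones outside a sparse set split at first order in the density.*

We need a variant of the classical theorems of Levinson and Boas on growth along sequences [16].

**Lemma 5.** *Let $J$ be analytic in ${\rm Im}\,\omega\le-R$, with $|J|\le Ce^{h|{\rm Im}\,\omega|}$. If $J(\omega_n)$ is bounded on a nonsparse set of $n$, then $J$ is bounded.*

*Proof.* By the Phragmén–Lindelöf principle there is a least admissible $h\ge0$. Suppose that $h>0$. Put $\zeta=i\omega-R$ and $y_n=i\omega_n-R$, and let $\Phi=Je^{-h\zeta}$, normalized so that $|\Phi|\le1$. On the given set, $-\ln|\Phi(y_n)|\ge h\kappa n-O(1)$.

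The canonical factorization in ${\rm Re}\,\zeta>0$ expresses $-\ln|\Phi|$ as a Poisson integral plus the sum

$$\sum_k\ln\Big|\frac{\zeta+\bar\zeta_k}{\zeta-\zeta_k}\Big|$$

over the zeros $\zeta_k$ of $\Phi$. There is no term linear in ${\rm Re}\,\zeta$, because $h$ is least. At $\zeta=y_n$, the Poisson integral and the zeros with $|\zeta_k-y_n|\ge|y_n|/2$ contribute $o(n)$, by dominated convergence.

For large $n$ the remaining zeros lie in a fixed acute angle about the real axis. There the Blaschke condition gives $\sum1/|\zeta_k|<\infty$. Hence the $n$ for which a zero lies within $\kappa/3$ of $y_n$ form a sparse set, which we discard.

For the other $n$, the remaining zeros contribute at most

$$\Sigma_n=\sum_{|\zeta_k-y_n|<|y_n|/2}\ln\frac{3|y_n|}{|\zeta_k-y_n|}.$$

A given zero enters only for $n$ comparable to $|\zeta_k|$, and by (4.7) its logarithms add up to $O(|\zeta_k|)$. Therefore $\sum_n\Sigma_n/n^2\le C\sum_k1/|\zeta_k|<\infty$. So $\Sigma_n\ge h\kappa n/2$ holds only on a sparse set, a contradiction. ∎

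*Proof of Theorem 2.* Fix $R>\Omega$ sufficiently large. Below, $C$ and $k$ denote constants.

*Step 1: bounds on $Q$.* We have $\mathsf U_+(r,r')=\mathsf C(r)\mathsf U_-(r,r')\mathsf C(r')^{-1}$. Equations (4.4) and (4.5) therefore give

$$Q=\int[\mathsf e\,v(r),v(r)]\,d\tau(r).$$

Here $\mathsf e=\mathsf C^{-1}\mathsf e_+\mathsf C-\mathsf e_-$, supplemented by endpoint terms from the $\epsilon$-dependence of $\mathsf C_{\rm in}$ and $\mathsf C_{\rm out}$. It is analytic and polynomially bounded for $|\omega|\ge R$.

The function $r/2M_0-1$ is the Wright omega function of $x/2M_0-1$. Its branch points are at $x=\pm2\pi iM_0$, and its cuts run to the left [20]. Hence $V_-$ is analytic and $O(|x|^{-2})$ for ${\rm Re}\,x\ge X$.

The function $\phi=e^{-i\omega x}v$ solves

$$\phi(x)=1+\int_x^{\infty e^{i\vartheta}}\frac{e^{2i\omega(x'-x)}-1}{2i\omega}\,V_-(x')\,\phi(x')\,dx'.$$

For every $\omega$ on the closed principal sheet, one of the directions $\vartheta=0,\pm\pi/2$ keeps the exponential bounded. Iteration gives $\phi=1+O(1/\omega)$ and $d\phi/dx=O(1)$, uniformly for $X\le x\le x_2$. Consequently

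$$|Q|\le C|\omega|^k\max\big(e^{-2x_1{\rm Im}\,\omega},\,e^{-2x_2{\rm Im}\,\omega}\big). \tag{4.9}$$

Evaluating (3.7) at $x=X$ gives $|q|\le Ce^{2\sigma X}$ at $\omega=-i\sigma$. In the jump of $Q$ across the cut, the terms linear in $q$ contain $v(-i\sigma)v(i\sigma)$, which is polynomially bounded. The quadratic term contains $v(i\sigma)^2$, which is of order $e^{-2\sigma x_1}$. The jump is therefore at most $C\sigma^ke^{2\sigma X}$, with $k$ enlarged if necessary.

*Step 2: if (4.8) fails on a nonsparse set, then $Q\equiv0$.* Put $\widehat Q=\omega^{-k-2}e^{-2i\omega X}Q$. Its jump is $O(\sigma^{-2})$. Let $H$ be the Cauchy integral of this jump over $\sigma\ge R$. Then $|H|\le C/|{\rm Re}\,\omega|$, and $J=\widehat Q-H$ is analytic for ${\rm Im}\,\omega<-R$.

Since $|J|^{1/2}$ is subharmonic and $|{\rm Re}\,\omega|^{-1/2}$ is locally integrable, (4.9) gives $|J|\le Ce^{2x_2|{\rm Im}\,\omega|}$ in a slightly smaller half-plane. By (4.7) and $2\kappa=1/2M_0$, both $\widehat Q(\omega_n)$ and $H(\omega_n)$ are bounded on the set where (4.8) fails. Lemma 5 shows that $J$ is bounded.

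Together with (4.9), this makes $\widehat Q$ bounded in the tilted half-plane ${\rm Re}\,\omega+{\rm Im}\,\omega\ge2R$. Along the upper half of its boundary, $\widehat Q$ decays as $e^{-2(x_1-X){\rm Im}\,\omega}$. The Poisson integral of $\ln|\widehat Q|$ over that boundary diverges to $-\infty$, so $\widehat Q\equiv0$ [16].

*Step 3: $Q\equiv0$ is impossible.* If $Q\equiv0$, continuation around the origin shows that $v$, $\mathsf Rv$ and $\mathsf R^2v$ are all eigenvectors of $\mathsf E$. For generic $\omega$ they are pairwise independent, by Lemma 3 and the identity $[v,\mathsf R^2v]={\rm tr}\,\mathsf R\;[v,\mathsf Rv]$. Hence $\mathsf E$ is a scalar $s(\omega)$.

The first-order term of $\mathsf T_+\mathsf C_{\rm in}-\mathsf C_{\rm out}\mathsf T_-$ then equals $s\,\mathsf C(r_2)\mathsf U_-(r_2,r_1)$. By (A4) this term is analytic at $i\Omega$. The matrix $\mathsf C\mathsf U_-$ is nonzero there, so $s$ is analytic at $i\Omega$.

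On the other hand, the determinant of (4.5) gives, at $\epsilon=0$,

$$2s=\frac{\partial}{\partial\epsilon}\ln\frac{\det\mathsf T_+}{\det\mathsf T_-}+\frac{2\Omega^2}{\omega^2+\Omega^2}\,\frac{d\eta}{d\epsilon}.$$

The first term is analytic at $i\Omega$ and the second has a pole. This contradiction completes the proof. ∎

## V. Implications for gravitational wave detection

The three density profiles of [2], once given an inner and an outer edge, have $\eta>1$ for any of the pressures allowed in Lemma 1. By Theorem 1 they are not isospectral, for any $\ell\geq2$ and any response obeying (A1)–(A3). For such halos, this answers the question left open in [2] in the negative.

There is no conflict with the numerical agreement found there. Theorem 1 excludes exact equality, but it does not bound the splitting of any chosen mode from below. In particular, $\eta$ does not measure the size of the effect. It is of order $M/M_0$ for a galactic halo, however dilute the halo is near the BH.

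Theorem 2 shows where the effect is large. Outside a sparse set of $n$, the first-order splitting in units of $|B_n|$ exceeds the $n$th power of any number smaller than

$$e^{x_1/2M_0}=\Big(\frac{r_1}{2M_0}-1\Big)e^{r_1/2M_0}. \tag{5.1}$$

For a cluster that starts at $6M_0$, this number is about $40$. Growth of the splitting with $n$ was also seen, for $n\le3$ and a different model, in [7].

Our bound concerns the derivative at $\epsilon=0$. The range of $\epsilon$ in which (4.6) is accurate depends on $n$, and high overtones are strongly damped, so we make no claim of detectability. The results do show that a parity splitting is not in itself evidence against general relativity, since no choice of equation of state within our class removes it.

## VI. Conclusion and discussion

A halo obeying (A1)–(A3) can preserve the isospectrality of a Schwarzschild BH only if $4\kappa M=1$. This holds at any density and with the matter perturbation included. DM halos violate the condition, so their axial and polar greybody factors differ. For lossless halos, Eq. (4.3) gives an exact relation in place of the vacuum identity $a_+=a_-$. For dilute halos without radial sound waves, almost every ordinary overtone splits at first order.

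The results have three limits.

1. The proof needs vacuum near the horizon and near infinity. It does not apply to the untruncated profiles of [2, 7].
2. Assumption (A1) can fail for a hot collisionless halo that absorbs at every real frequency.
3. For ordinary QNMs on the principal sheet, we have proved splitting only under (A4). For dense halos, or halos with radial sound waves, the unpaired modes that we exhibit lie on other sheets.

Removing these restrictions, and extending the argument to rotating BHs, are natural next steps.

## References

[1] S. Chandrasekhar and S. Detweiler, Proc. R. Soc. A **344**, 441 (1975); S. Chandrasekhar, *The Mathematical Theory of Black Holes* (Oxford, 1983), Ch. 4.

[2] C. Zhang, T. Zhu, X. Fang and A. Wang, arXiv:2201.11352.

[3] E. Barausse, V. Cardoso and P. Pani, Phys. Rev. D **89**, 104059 (2014).

[4] A. Laeuger, C. Weller, D. Li and Y. Chen, arXiv:2506.00367; *Transmission zeros and matter modes in gravitational-wave scattering by a black hole surrounded by a thin fluid shell*, arXiv:2612.40304.

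[5] V. Cardoso, K. Destounis, F. Duque, R. P. Macedo and A. Maselli, Phys. Rev. D **105**, L061501 (2022); Phys. Rev. Lett. **129**, 241103 (2022).

[6] Y.-Q. Zhao and P. Pani, arXiv:2606.11380.

[7] K. Destounis and L. Pezzella, arXiv:2611.33295.

[8] K. Destounis, arXiv:2612.04500.

[9] J. L. Jaramillo, R. P. Macedo and L. Al Sheikh, arXiv:2004.06434; M. Ould El Hadj, arXiv:2609.17580; Z.-X. Zhang, C. Lan and Y.-G. Miao, arXiv:2609.07323.

[10] C. Weller, D. Li, P. Wagle, A. Laeuger, Y. Chen and N. Yunes, arXiv:2608.21532.

[11] A. Maassen van den Brink, Phys. Rev. D **62**, 064009 (2000); P. T. Leung, A. Maassen van den Brink, K. W. Mak and K. Young, Class. Quantum Grav. **20**, L217 (2003).

[12] L. Sadeghian, F. Ferrer and C. M. Will, Phys. Rev. D **88**, 063522 (2013).

[13] *A sharp lower compactness bound and rigidity for static spherical shells*, arXiv:2612.51001.

[14] A. Castro, J. M. Lapan, A. Maloney and M. J. Rodriguez, arXiv:1304.3781; Z. Nasipak, arXiv:2412.06503.

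[15] S. Mano, H. Suzuki and E. Takasugi, Prog. Theor. Phys. **96**, 549 (1996); M. Casals and A. Ottewill, arXiv:1509.04702.

[16] R. P. Boas, *Entire Functions* (Academic Press, 1954); N. Levinson, *Gap and Density Theorems* (AMS, 1940).

[17] S. Beraha, J. Kahane and N. J. Weiss, Proc. Natl. Acad. Sci. USA **72**, 4209 (1975).

[18] E. W. Leaver, Phys. Rev. D **34**, 384 (1986).

[19] H.-P. Nollert, Phys. Rev. D **47**, 5253 (1993); L. Motl and A. Neitzke, Adv. Theor. Math. Phys. **7**, 307 (2003).

[20] R. M. Corless and D. J. Jeffrey, Lect. Notes Comput. Sci. **2385**, 76 (2002).
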